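\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{Sobolev regularity of the flow of Koch-Tataru solutions,\\
and the Ricci flow of continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the particle trajectories of the incompressible Navier-Stokes equations in $\R^{N}$,
$N\geq2$, for data in the critical space $BMO^{-1}$. The gradient of the velocity need not be
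locally integrable up to $t=0$, and the flow was only known to be H\"older continuous. We prove
that the flow and its inverse belong to $W^{1,p}_{loc}$ for $p\leq c/\|u_{0}\|_{BMO^{-1}}$, and
for every finite $p$ when the data are {\it large} in $VMO^{-1}$. Transported quantities thus
lose integrability, but no derivative. The order of $p$ is optimal, and the result fails in
$\dot{B}^{-1}_{\infty,q}$ for all $q>2$. The main tool is an estimate for the transport equation
in which a Carleson condition replaces the Lipschitz bound. It also shows that, up to a Sobolev
homeomorphism, every continuous metric on a closed manifold is the limit at $t=0$ of a smooth
Ricci flow, almost everywhere and in every $L^{p}$, $p<\infty$.
\end{abstract}

\section{Introduction}
We consider the incompressible Navier-Stokes equations in $\R^{N}$, $N\geq2$:
\begin{equation}
\begin{cases}
\p_{t}u+\dv(u\otimes u)-\D u+\n\Pi=0,\\
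\dv u=0,\qquad u|_{t=0}=u_{0},
\end{cases}
\label{NS}
\end{equation}
together with the equation for the trajectories of the fluid particles:
\begin{equation}
\Phi_{t}(x)=x+\int_{0}^{t}u(s,\Phi_{s}(x))\,ds.
\label{ODE}
\end{equation}
The unknowns are the velocity $u$, the pressure $\Pi$ and the flow $\Phi_{t}$. The deformation
gradient $D\Phi_{t}$ is the basic object of the Lagrangian description of the fluid. It controls
the area of material surfaces and the gradient of any transported quantity
$\theta_{0}\circ\Phi_{t}^{-1}$. We ask whether it exists for solutions of critical regularity.

System (\ref{NS}) is invariant under $u(t,x)\to lu(l^{2}t,lx)$. Its resolution in spaces with the
same invariance goes back to H. Fujita and T. Kato \cite{FK} for $\dot{H}^{\frac{N}{2}-1}$, and was
extended to Besov spaces by M. Cannone, Y. Meyer and F. Planchon \cite{CMP} and to $BMO^{-1}$ by
H. Koch and D. Tataru \cite{KT}. Let $\la f\ra_{x,r}$ be the mean of $f$ on the ball $B(x,r)$, and
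set:
\begin{equation}
\|v\|_{X_{T}}=\sup_{0<t\leq T}\sqrt{t}\,\|v(t)\|_{L^{\infty}}
+\sup_{x\in\R^{N},\;0<r^{2}\leq T}\Big(\int_{0}^{r^{2}}\la|v(t)|^{2}\ra_{x,r}\,dt\Big)^{\frac{1}{2}}.
\label{X}
\end{equation}
We put $\|u_{0}\|_{BMO^{-1}_{T}}=\|e^{t\D}u_{0}\|_{X_{T}}$. The space $BMO^{-1}$ corresponds to
$T=\infty$, and $VMO^{-1}$ is the set of data for which this norm tends to $0$ with $T$. Data
which are small in $BMO^{-1}_{T}$ generate a unique small solution in $X_{T}$, which we call the
Koch-Tataru solution.

The Lagrangian theory of these solutions is much less complete. If
$u_{0}\in\dot{B}^{\frac{N}{q}-1}_{q,1}$ with $q<\infty$, then $\n u\in L^{1}_{T}(L^{\infty})$ and
the flow is Lipschitz (see \cite{BCD}). Outside this regime the following is known:
\begin{itemize}
\item For Fujita-Kato solutions, J.-Y. Chemin and N. Lerner \cite{CL} proved that the flow is
unique and H\"older continuous with any exponent less than $1$. A short proof of uniqueness was
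given by M. Dashti and J. Robinson \cite{DR}.
\item For Koch-Tataru solutions, P. Zhang and T. Zhang \cite{ZZ} proved that the flow is unique
and H\"older continuous.
\item For the transport equation with an almost Lipschitz velocity there are estimates with loss
of derivatives, due to H. Bahouri, J.-Y. Chemin and R. Danchin \cite{BC,Da,BCD}.
\end{itemize}
None of these results yields a full derivative of the flow. The theory of Sobolev vector fields
does not either. A bound in $L^{1}_{T}(W^{1,q})$, $1<q<\infty$, gives only a logarithm of a
derivative \cite{CDL}, and Sobolev regularity may then be lost at once \cite{ACM}. Sobolev flows
were obtained by A. Clop and H. Jylh\"a \cite{CJ} and by L. Ambrosio, S. Nicolussi Golo and
F. Serra Cassano \cite{ANS} under conditions of exponential type on $\n u$. But we shall see that
for a Koch-Tataru solution $\n u$ need not even be integrable near $t=0$. To our knowledge, it
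has remained open whether the flow of such a solution is weakly differentiable.

Our first theorem answers this question.
\begin{theorem}
There exist $c,C>0$, depending only on $N$, with the following property. Let $T>0$, let $u_{0}$
be divergence free with $\|u_{0}\|_{BMO^{-1}_{T}}\leq\e\leq c/2$, and let $u$ be the Koch-Tataru
solution. Then (\ref{ODE}) has a unique solution for every $x$, and the maps $\Phi_{t}$ are
measure preserving homeomorphisms of $\R^{N}$. For $0<t\leq T$ and $2\leq p\leq c/\e$, both
$\Phi_{t}$ and $\Phi_{t}^{-1}$ belong to $W^{1,p}_{loc}$, and:
\begin{equation}
\sup_{x\in\R^{N}}\big\la|D\Phi_{t}|^{p}+|D(\Phi_{t}^{-1})|^{p}\big\ra_{x,\sqrt{t}}^{\frac{1}{p}}\leq C.
\label{main}
\end{equation}
\label{th1}
\end{theorem}
\begin{remark}
The constants do not depend on $T$, so (\ref{main}) holds for all $t>0$ if $u_{0}$ is small in
$BMO^{-1}$. By Morrey's inequality we recover the H\"older continuity of the flow, with exponent
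$1-C\e$.
\end{remark}
For data in $VMO^{-1}$ there is no restriction on the size of $u_{0}$ or on $p$.
\begin{theorem}
Let $u_{0}\in VMO^{-1}$ be divergence free, and let $T$ be so small that theorem \ref{th1}
applies. Then $\Phi_{t}$ and $\Phi_{t}^{-1}$ belong to $W^{1,p}_{loc}$ for all $p<\infty$ and all
$t\leq T$.
\label{th2}
\end{theorem}
\begin{remark}
This covers arbitrary data in $\dot{H}^{\frac{N}{2}-1}$, in $L^{N}$, and in
$\dot{B}^{\frac{N}{q}-1}_{q,r}$ with $q,r<\infty$. The conclusion persists after time $T$ as long
as the solution stays bounded, since $\Phi_{T}$ is then composed with a smooth diffeomorphism.
\end{remark}
It follows that the loss of derivatives can be replaced by a loss of integrability.
\begin{corollary}
Under the assumptions of theorem \ref{th1}, let $\theta_{0}\in W^{1,q}_{loc}$ and
$\frac{1}{r}=\frac{1}{q}+\frac{1}{p}\leq1$. Then $\theta(t)=\theta_{0}\circ\Phi_{t}^{-1}$ belongs
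to $W^{1,r}_{loc}$, and for all $x$:
$$\la|\n\theta(t)|^{r}\ra_{x,\sqrt{t}}^{\frac{1}{r}}\leq C\la|\n\theta_{0}|^{q}\ra_{x,2\sqrt{t}}^{\frac{1}{q}},$$
with the usual change if $q=\infty$. If $\theta_{0}$ is Lipschitz with compact support, then for
each $t$ the set $\Phi_{t}(\{\theta_{0}>\lambda\})$ has finite perimeter for almost every
$\lambda>0$.
\label{cor}
\end{corollary}
The next theorem shows that the exponents and the space of data are sharp.
\begin{theorem}
\begin{enumerate}
\item There is $C_{0}=C_{0}(N)$ such that, for every small $\e>0$, there exists a datum with
$\|u_{0}\|_{BMO^{-1}}=\e$ for which $\Phi_{t}\notin W^{1,p}_{loc}$ whenever $t>0$ and
$p>C_{0}/\e$.
\item There exists $u_{0}\in VMO^{-1}$, small in $BMO^{-1}$, such that
$\n u\notin L^{1}_{loc}([0,1]\times\R^{N})$ and $\Phi_{t}$ is Lipschitz on no ball, for any $t>0$.
\item There exist solutions of (\ref{NS}), smooth for $t>0$, with
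$u_{0}\in\dot{B}^{-1}_{\infty,q}$ for all $q>2$ and with
$\sup_{t}t^{\frac{1+k}{2}}\|\n^{k}u(t)\|_{L^{\infty}}$ arbitrarily small for $k=0,1,2$, such that
$\Phi_{t}$ has bounded variation on no ball, for any $t>0$.
\end{enumerate}
\label{th3}
\end{theorem}

The same question arises for the Ricci flow $\p_{t}\widetilde{g}=-2{\rm Ric}(\widetilde{g})$. For
a continuous initial metric $g_{0}$, M. Simon \cite{Si} solved the parabolic system of DeTurck
\cite{DT}; see also H. Koch and T. Lamm \cite{KL}. To come back to the Ricci flow one has to
integrate a vector field which may blow up at $t=0$. P. Burkhardt-Guim \cite{BG} showed that the
resulting diffeomorphisms converge uniformly to a continuous surjection, and H\"older estimates
for the distances along such flows can be found in \cite{DSS}. This gives no information on the
tensor $\widetilde{g}(t)$ as $t\to0$. Bounds in $L^{p}$ for this tensor were obtained by T. Lamm
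and M. Simon \cite{LS} for $W^{2,2}$ metrics in dimension four, and by M.-C. Lee, A. Naber and
R. Neumayer \cite{LNN} under lower bounds on the scalar curvature and on the entropy. We show
that continuity alone is enough, in every dimension.
\begin{theorem}
Let $g_{0}$ be a continuous Riemannian metric on a smooth closed manifold $M$ of dimension
$N\geq2$. There exist a smooth Ricci flow $(\widetilde{g}(t))_{0<t\leq T}$ on $M$ and a
homeomorphism $\chi$ of $M$, with $\chi$ and $\chi^{-1}$ in $W^{1,p}$ for all $p<\infty$, such
that as $t\to0$:
$$\widetilde{g}(t)\to\chi^{*}g_{0}\quad\mbox{and}\quad\widetilde{g}(t)^{-1}\to(\chi^{*}g_{0})^{-1},$$
almost everywhere and in $L^{p}(M)$ for all $p<\infty$.
\label{th4}
\end{theorem}
\begin{remark}
The flow $\widetilde{g}$ is that of \cite{Si,BG}. What is new is the regularity of $\chi$ and the
convergence of the tensor. We make no new claim about uniqueness.
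\end{remark}

Theorems \ref{th1}, \ref{th2} and \ref{th4} come from a single linear estimate, theorem
\ref{thlin} below. The bound $|\n u|\leq\e/t$ only gives a Lipschitz constant $(\tau/t)^{\e}$ for
the flow between the times $t$ and $\tau$. This loss is however weaker than the parabolic gain,
so the gradient $A(t)$ of this flow is nearly constant on balls of radius $\sqrt{t}$. It is then
close to the mean of $A(t_{0})$ on such a ball, for every $t_{0}<t$. When we estimate
$\int|A|^{p}$, an integration by parts turns the term which is linear in $\n u$ into a quadratic
one. This new term is a Carleson measure, and the mean value property allows us to absorb it.
The scheme is an analogue of the reverse H\"older inequality for exponentials of small $BMO$
martingales (see N. Kazamaki \cite{Ka}). A related use of Carleson conditions to construct
Sobolev maps is due to S. Semmes \cite{Se}.

Section \ref{s2} contains the notation and the results that we borrow. The linear estimate is
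proved in section \ref{s3}. We deduce theorems \ref{th1} and \ref{th2} in section \ref{s4}, build
the examples of theorem \ref{th3} in section \ref{s5}, and treat the Ricci flow in section
\ref{s6}. Two parabolic smoothing estimates are left to an appendix.

\section{Critical spaces and Carleson measures}
\label{s2}
Unless otherwise stated, $C$ denotes a constant which depends only on $N$. In particular it does
not depend on $p$. We write $|\cdot|$ for the Euclidean norm of a vector or a tensor,
$\|\cdot\|_{op}$ for the operator norm, and we sum over repeated indices.

\subsection{Koch-Tataru solutions}
\begin{definition}
A vector field $u$ on $(0,T]\times\R^{N}$ is regular if $u$ and all its space derivatives are
continuous and bounded on $[t_{0},T]\times\R^{N}$ for every $t_{0}>0$. We then set:
$$\|u\|_{Y_{T}}=\big\|\,|u|+\sqrt{t}\,|\n u|+t\,|\n^{2}u|\,\big\|_{X_{T}}.$$
\end{definition}
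Let ${\cal P}$ be the Leray projector. The following is proved in \cite{KT}.
\begin{proposition}
There is $\e_{0}=\e_{0}(N)>0$ such that, if $\dv u_{0}=0$ and
$\|u_{0}\|_{BMO^{-1}_{T}}\leq\e_{0}$, the equation
$$u(t)=e^{t\D}u_{0}-\int_{0}^{t}e^{(t-s)\D}{\cal P}\dv(u\otimes u)(s)\,ds$$
has a unique solution with $\|u\|_{X_{T}}\leq2\e_{0}$. For all $\tau\leq T$:
$$\|u\|_{X_{\tau}}\leq2\|u_{0}\|_{BMO^{-1}_{\tau}},\qquad
\|u-e^{t\D}u_{0}\|_{X_{\tau}}\leq C\|u_{0}\|_{BMO^{-1}_{\tau}}^{2}.$$
Moreover, the first derivatives of a $BMO$ function belong to $BMO^{-1}$.
\label{pKT}
\end{proposition}
This solution is a bounded mild solution away from $t=0$, hence it is regular. P. Germain,
N. Pavlovi\'c and G. Staffilani \cite{GPS} estimated all its derivatives. We need the following
quantitative form of their result, which we prove in the appendix.
\begin{proposition}
After decreasing $\e_{0}$, we have $\|u\|_{Y_{\tau}}\leq C\|u_{0}\|_{BMO^{-1}_{\tau}}$ for all
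$\tau\leq T$.
\label{pY}
\end{proposition}

\subsection{A weighted Carleson embedding}
For a function $m\geq0$ on $(0,\tau)\times\R^{N}$ we set:
$$[m]_{\tau}=\sup_{x\in\R^{N},\;0<r^{2}\leq\tau}\int_{0}^{r^{2}}\la m(t)\ra_{x,r}\,dt.$$
Carleson's theorem (see \cite[Chapter II]{St}, with $\sqrt{t}$ as vertical variable) states that:
$$\int_{0}^{\infty}\!\!\int m(t,x)\la|h|\ra_{x,\sqrt{t}}^{2}\,dx\,dt\leq C[m]_{\infty}\|h\|_{L^{2}}^{2}.$$
\begin{proposition}
Let $R=\sqrt{\tau}$, and let $\phi>0$ satisfy $|\n\phi|\leq\phi/R$. Then:
$$\int_{0}^{\tau}\!\!\int m(t,x)\la|h|\ra_{x,\sqrt{t}}^{2}\,\phi(x)\,dx\,dt\leq C[m]_{\tau}\int h^{2}\phi\,dx.$$
\label{pC}
\end{proposition}
\begin{proof}
Cover $\R^{N}$ by balls $B_{j}$ of radius $R$ whose doubles $2B_{j}$ have bounded overlap. On
$2B_{j}$ the weight varies by a factor at most $e^{4}$. The function
$m_{j}=m1_{(0,\tau)\times B_{j}}$ satisfies $[m_{j}]_{\infty}\leq[m]_{\tau}$. On its support, the
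means only involve $h1_{2B_{j}}$. We apply Carleson's theorem to $m_{j}$ and $h1_{2B_{j}}$, and
sum over $j$.
\end{proof}

\section{Estimates for the transport equation}
\label{s3}
In this section $u$ is any regular vector field, not necessarily divergence free, with:
$$\|u\|_{Y_{T}}\leq\e\leq\frac{1}{12N}.$$
In particular $|\n^{k}u|\leq\e\,t^{-\frac{1+k}{2}}$ for $k=0,1,2$. For $s,t\in(0,T]$ we denote by
$\Phi_{s,t}(x)$ the position at time $t$ of the particle which is at $x$ at time $s$. Lemma
\ref{l1} extends this notation to $s=0$ and to $t=0$. Our goal is the following result.
\begin{theorem}
There exist $c_{1},C>0$, depending only on $N$, such that:
\begin{enumerate}
\item If $2\leq p\leq c_{1}/\e$ and $0\leq t<\tau\leq T$, then $\Phi_{t,\tau}$ and $\Phi_{\tau,t}$
belong to $W^{1,p}_{loc}$, and:
$$\sup_{x}\big\la|D\Phi_{t,\tau}|^{p}+|D\Phi_{\tau,t}|^{p}\big\ra_{x,\sqrt{\tau}}^{\frac{1}{p}}\leq C.$$
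\item If moreover $\|u\|_{Y_{t}}\to0$ as $t\to0$, then $\Phi_{0,T}$ and $\Phi_{T,0}$ belong to
$W^{1,p}_{loc}$ for all $p<\infty$. As $t\to0$ we have $D\Phi_{T,t}\to D\Phi_{T,0}$ and
$(D\Phi_{T,t})^{-1}\to(D\Phi_{T,0})^{-1}$, almost everywhere and in $L^{p}_{loc}$ for all
$p<\infty$.
\end{enumerate}
\label{thlin}
\end{theorem}

\subsection{Estimates with loss}
Integrating the bounds on $u$ and $\n u$ along a trajectory, we get for $0<s\leq t\leq T$:
\begin{equation}
\|\Phi_{s,t}-{\rm Id}\|_{L^{\infty}}=\|\Phi_{t,s}-{\rm Id}\|_{L^{\infty}}\leq2\e\sqrt{t},\qquad
\|D\Phi_{s,t}\|_{op},\;\|D\Phi_{t,s}\|_{op}\leq\Big(\frac{t}{s}\Big)^{\e}.
\label{loss}
\end{equation}
The first lemma is a form of Nagumo's classical criterion; compare \cite{DR,ZZ}.
\begin{lemma}
As $s\to0$, the maps $\Phi_{s,t}$ and $\Phi_{t,s}$ converge uniformly to homeomorphisms
$\Phi_{0,t}$ and $\Phi_{t,0}$, which are inverse to each other. The curve
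$t\mapsto\Phi_{0,t}(x)$ is the only solution of (\ref{ODE}).
\label{l1}
\end{lemma}
\begin{proof}
For $s<s'\leq t$ we have $\Phi_{s,t}=\Phi_{s',t}\circ\Phi_{s,s'}$ and
$\Phi_{t,s}=\Phi_{s',s}\circ\Phi_{t,s'}$. Hence by (\ref{loss}):
$$|\Phi_{s,t}-\Phi_{s',t}|\leq2\e\sqrt{s'}\,(t/s')^{\e},\qquad|\Phi_{t,s}-\Phi_{t,s'}|\leq2\e\sqrt{s'}.$$
So both families converge uniformly. The limits are continuous, and therefore inverse to each
other. Since $\Phi_{0,t}=\Phi_{s,t}\circ\Phi_{0,s}$ and $|\Phi_{0,s}(x)-x|\leq2\e\sqrt{s}$, we
obtain a solution of (\ref{ODE}). Any solution $\xi$ satisfies $\xi(t)=\Phi_{s,t}(\xi(s))$, and
the right-hand side tends to $\Phi_{0,t}(x)$ as $s\to0$.
\end{proof}
We now fix $\tau\leq T$. For $0<t\leq\tau$ we set:
$$\psi(t)=\Phi_{t,\tau},\qquad A_{ij}=\p_{j}\psi^{i},\qquad J=\det A>0.$$
The map $\psi$ solves $\p_{t}\psi+u\cdot\n\psi=0$ with $\psi(\tau)={\rm Id}$. Therefore:
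\begin{equation}
(\p_{t}+u\cdot\n)A_{ij}=-A_{ik}\,\p_{j}u^{k},\qquad(\p_{t}+u\cdot\n)J=-J\,\dv u.
\label{eqA}
\end{equation}
The oscillations of $A$ are measured by the function:
$$G(t,x)=\int_{t}^{\tau}\Big(\frac{s}{t}\Big)^{\frac{1}{4}}|\n^{2}u|(s,\Phi_{t,s}(x))\,ds.$$
\begin{lemma}
We have:
\begin{equation}
|\n A|\leq CG|A|,\qquad|\n J|\leq CGJ,\qquad\|G\|_{X_{\tau}}\leq C\e.
\label{G}
\end{equation}
\label{l2}
\end{lemma}
\begin{proof}
Fix $t$ and let $F(s)=D\Phi_{t,s}(x)$, so that $F(t)=I$, $F(\tau)=A(t,x)$ and
$\p_{s}F=Du(s,\Phi_{t,s})F$. Differentiating with respect to $x_{k}$, we find:
$$\p_{s}(F^{-1}\p_{k}F)=F^{-1}D^{2}u(s,\Phi_{t,s})[Fe_{k},F\,\cdot\,].$$
By (\ref{loss}), the right-hand side has operator norm at most
$(s/t)^{3\e}|\n^{2}u|(s,\Phi_{t,s})$. As $3\e\leq\frac{1}{4}$, we get
$\|A^{-1}\p_{k}A\|_{op}\leq G$. This gives the first two inequalities, because
$\p_{k}J=J\,{\rm tr}(A^{-1}\p_{k}A)$.

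The bound $|\n^{2}u|\leq\e s^{-\frac{3}{2}}$ yields $G\leq4\e/\sqrt{t}$. Now let $B$ be a ball of
radius $r\leq\sqrt{\tau}$, and let $t<r^{2}$. We write $G=G_{1}+G_{2}$, where $G_{1}$ is the
integral over $s<r^{2}$. The remaining part satisfies
$G_{2}\leq4\e\,t^{-\frac{1}{4}}r^{-\frac{1}{2}}$, hence:
$$\int_{0}^{r^{2}}\|G_{2}(t)\|_{L^{\infty}}^{2}\,dt\leq32\e^{2}.$$
For $t<s<r^{2}$, the map $\Phi_{t,s}$ sends $B$ into $2B$, and the Jacobian of its inverse is at
most $(s/t)^{N\e}$. Set $h(s)=s\|\n^{2}u(s)\|_{L^{2}(2B)}1_{s<r^{2}}$. Covering $2B$ by balls of
radius $r$, we see that $\|h\|_{L^{2}(0,\infty)}^{2}\leq C\e^{2}|B|$. Since
$\frac{1}{4}+\frac{N\e}{2}\leq\frac{3}{8}$, the substitution $s=\lambda t$ gives:
$$\|G_{1}(t)\|_{L^{2}(B)}\leq\int_{1}^{\infty}\lambda^{\frac{3}{8}}h(\lambda t)\,\frac{d\lambda}{\lambda}.$$
By Minkowski's inequality, the norm of the right-hand side in $L^{2}(dt)$ is at most
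$\|h\|_{L^{2}}\int_{1}^{\infty}\lambda^{-\frac{9}{8}}d\lambda=8\|h\|_{L^{2}}$.
\end{proof}
We come to the mean value property. Let:
$$\sigma(t)=\sqrt{t}\,\|G(t)\|_{L^{\infty}}+\sup_{s\leq t}\sqrt{s}\,\|u(s)\|_{L^{\infty}}\leq5\e.$$
\begin{lemma}
Let $0<t_{0}\leq t\leq\tau$ and $z\in B(x,\sqrt{t})$. Then:
\begin{equation}
\big|A(t,z)-\la A(t_{0})\ra_{x,\sqrt{t}}\big|\leq C\sigma(t)\,|A(t,z)|.
\label{mean}
\end{equation}
If $\e$ is smaller than a constant depending on $N$, both $w=|A|$ and $w=1/J$ satisfy:
\begin{equation}
w(t,x)\leq e^{C\e}\la w(t_{0})\ra_{x,\sqrt{t}}.
\label{sub}
\end{equation}
\label{l3}
\end{lemma}
\begin{proof}
Let $B=B(x,\sqrt{t})$ and $\sigma=\sigma(t)$. By (\ref{G}), the functions $|A(t)|$ and $J(t)$ vary
on $2B$ by a factor at most $e^{C\sigma}$, and:
\begin{equation}
|A(t,y)-A(t,z)|\leq C\sigma|A(t,z)|\qquad\mbox{for}\;\;y\in2B.
\label{osc}
\end{equation}
We have $\psi(t_{0})=\psi(t)\circ\Phi_{t_{0},t}$, and $\Phi_{t_{0},t}$ moves points by at most
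$2\sigma\sqrt{t}<\sqrt{t}$. Hence $|\psi(t_{0})-\psi(t)|\leq C\sigma\sqrt{t}\,|A(t,z)|$ on
$\overline{B}$. The divergence theorem then gives:
$$\big|\la A(t_{0})-A(t)\ra_{x,\sqrt{t}}\big|\leq\frac{C}{\sqrt{t}}\sup_{\p B}|\psi(t_{0})-\psi(t)|
\leq C\sigma|A(t,z)|.$$
Together with (\ref{osc}) this proves (\ref{mean}), and so (\ref{sub}) for $w=|A|$. Next:
$$\int_{B}J(t_{0})\,dy=\int_{\Phi_{t_{0},t}(B)}J(t)\,dy\leq e^{C\e}J(t,x)\,(1+2\e)^{N}|B|.$$
Jensen's inequality $1/\la J(t_{0})\ra\leq\la1/J(t_{0})\ra$ gives (\ref{sub}) for $w=1/J$.
\end{proof}

\subsection{Estimates without loss of derivatives}
\begin{proposition}
There is $c_{2}=c_{2}(N)>0$ such that, if $2\leq p\leq c_{2}/\e$, then for all
$t_{0}\in(0,\tau]$ and $x_{0}\in\R^{N}$:
$$\big\la|A(t_{0})|^{p}+J(t_{0})^{-p}\big\ra_{x_{0},2\sqrt{\tau}}\leq CN^{\frac{p}{2}}.$$
\label{pmain}
\end{proposition}
\begin{proof}
Let $w=|A|$ or $w=1/J$. According to (\ref{eqA}):
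$$\p_{t}w+u\cdot\n w=w\,b_{jk}\,\p_{j}u^{k},$$
with $b_{jk}=-A_{ij}A_{ik}/|A|^{2}$ in the first case and $b_{jk}=\delta_{jk}$ in the second. In
both cases lemma \ref{l2} gives:
$$|b|\leq C,\qquad|\n b|\leq CG,\qquad|\n w|\leq CGw.$$
Set $R=\sqrt{\tau}$ and $\phi(x)=\exp\big(-\sqrt{1+|x-x_{0}|^{2}/R^{2}}\,\big)$, so that
$|\n\phi|\leq\phi/R$. On $[t_{0},\tau]\times\R^{N}$ the functions $w$, $b$, $u$ and their
gradients are bounded. All the integrals below are thus finite, and we may integrate by parts:
$$\frac{d}{dt}\int w^{p}\phi\,dx=-\int\phi\,u\cdot\n(w^{p})\,dx-p\int u^{k}\,\p_{j}(w^{p}b_{jk}\phi)\,dx.$$
We deduce that:
\begin{equation}
\int w(t_{0})^{p}\phi\,dx\leq\int w(\tau)^{p}\phi\,dx+C\int_{t_{0}}^{\tau}\!\!\int m\,w^{p}\phi\,dx\,dt,
\qquad m=\Big(p^{2}G+\frac{p}{R}\Big)|u|.
\label{energy}
\end{equation}
By the Cauchy-Schwarz inequality and (\ref{G}), $[G|u|]_{\tau}\leq C\e^{2}$. The bound
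$|u|\leq\e/\sqrt{t}$ gives $[|u|/R]_{\tau}\leq2\e$. Hence
$[m]_{\tau}\leq C(p\e+p^{2}\e^{2})$.

Since $p\geq2$, inequality (\ref{sub}) and Jensen's inequality give for $t\geq t_{0}$:
$$w(t,x)^{p}\leq e^{Cp\e}\la h\ra_{x,\sqrt{t}}^{2},\qquad h=w(t_{0})^{\frac{p}{2}}.$$
We insert this in (\ref{energy}) and use proposition \ref{pC}:
$$\int w(t_{0})^{p}\phi\,dx\leq\int w(\tau)^{p}\phi\,dx
+C(p\e+p^{2}\e^{2})e^{Cp\e}\int w(t_{0})^{p}\phi\,dx.$$
If $c_{2}$ is small, the last term is at most half of the left-hand side. To conclude, we note
that $w(\tau)\leq\sqrt{N}$, that $\int\phi=CR^{N}$, and that $\phi\geq e^{-3}$ on $B(x_{0},2R)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thlin}]
We take $c_{1}=c_{2}/(2N)$.

\medskip
\noindent{\it Part 1.} Assume first that $t>0$. The bound on $D\Phi_{t,\tau}=A(t)$ is contained in
proposition \ref{pmain}. For the inverse map we have $D\Phi_{\tau,t}=A(t)^{-1}\circ\Phi_{\tau,t}$
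and $|A^{-1}|\leq C|A|^{N-1}/J$. Let $B$ be a ball of radius $\sqrt{\tau}$. Since
$\Phi_{\tau,t}(B)\subset2B$, a change of variables gives:
$$\int_{B}|D\Phi_{\tau,t}|^{p}\,dy\leq C^{p}\int_{2B}|A|^{(N-1)p}J^{1-p}\,dx
\leq C^{p}\Big(\int_{2B}|A|^{2(N-1)p}\Big)^{\frac{1}{2}}\Big(\int_{2B}J^{-2(p-1)}\Big)^{\frac{1}{2}}.$$
Both exponents lie between $2$ and $c_{2}/\e$, so the right-hand side is at most $C^{p}|B|$. The
case $t=0$ follows from lemma \ref{l1} and weak compactness in $L^{p}$.

\medskip
\noindent{\it Part 2.} Given $p\in[2,\infty)$, choose $t_{p}>0$ with
$p\|u\|_{Y_{t_{p}}}\leq c_{1}$. For $t<t_{p}$ we write
$\Phi_{t,T}=\Phi_{t_{p},T}\circ\Phi_{t,t_{p}}$ and $\Phi_{T,t}=\Phi_{t_{p},t}\circ\Phi_{T,t_{p}}$,
where $\Phi_{t_{p},T}$ is a fixed bi-Lipschitz diffeomorphism. By part 1, the families
$\Phi_{t,T}$ and $\Phi_{T,t}$ are bounded in $W^{1,p}_{loc}$. So their limits belong to this
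space.

From now on $\tau=T$, and $A(0)=D\Phi_{0,T}$. For every ball $B$:
$$\int_{B}|(D\Phi_{T,t})^{-1}|^{p}\,dy=\int_{\Phi_{T,t}(B)}|A(t)|^{p}J(t)\,dx
\leq C\int_{\Phi_{T,t}(B)}|A(t)|^{p+N}\,dx.$$
Hence $(D\Phi_{T,t})^{-1}$ is also bounded in every $L^{p}_{loc}$.

Next we have:
$$\sqrt{t}\,\|G(t)\|_{L^{\infty}}\leq\int_{1}^{T/t}\lambda^{-\frac{5}{4}}\|u\|_{Y_{\lambda t}}\,d\lambda,$$
so $\sigma(t)\to0$ by dominated convergence. Letting $t_{0}\to0$, we see that (\ref{mean}) holds
with $A(0)$ in place of $A(t_{0})$. We apply it with $z=\Phi_{0,t}(x)$. At every Lebesgue point
$x$ of $A(0)$ we get:
$$A(t,\Phi_{0,t}(x))\to A(0,x)\qquad\mbox{as}\;\;t\to0.$$
The left-hand side equals $(D\Phi_{T,t}(y))^{-1}$, where $y=\Phi_{0,T}(x)$. The homeomorphism
$\Phi_{0,T}$ belongs to $W^{1,p}_{loc}$ with $p>N$, so it maps null sets to null sets. Therefore
$(D\Phi_{T,t}(y))^{-1}$ converges for almost every $y$. By Fatou's lemma,
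$\liminf_{t\to0}|D\Phi_{T,t}(y)|<\infty$ almost everywhere, so the limit is invertible. Thus
$D\Phi_{T,t}$ converges almost everywhere too. Both families are bounded in every $L^{p}_{loc}$,
hence they converge in every $L^{p}_{loc}$ by Vitali's theorem. As $\Phi_{T,t}\to\Phi_{T,0}$
uniformly, the limit of $D\Phi_{T,t}$ is $D\Phi_{T,0}$.
\end{proof}

\section{Proof of theorems \ref{th1} and \ref{th2}}
\label{s4}
By proposition \ref{pY} we have $\|u\|_{Y_{T}}\leq C\e$. If $c$ is small enough, lemma \ref{l1}
and the first part of theorem \ref{thlin} apply, with $\Phi_{t}=\Phi_{0,t}$ and
$\Phi_{t}^{-1}=\Phi_{t,0}$. Since $\dv u=0$, the map $\Phi_{t}$ is a uniform limit of measure
preserving maps, and so it preserves the measure. This proves theorem \ref{th1}.

If $u_{0}\in VMO^{-1}$, proposition \ref{pY} shows that $\|u\|_{Y_{\tau}}\to0$ as $\tau\to0$.
Theorem \ref{th2} is then the second part of theorem \ref{thlin}, applied on $(0,t]$.
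\hfill$\Box$

\subsubsection*{Proof of corollary \ref{cor}}
For smooth $\theta_{0}$, the chain rule gives
$|\n\theta(t)|\leq(|\n\theta_{0}|\circ\Phi_{t}^{-1})\,|D(\Phi_{t}^{-1})|$. The map $\Phi_{t}^{-1}$
preserves the measure and sends $B(x,\sqrt{t})$ into $B(x,\frac{3}{2}\sqrt{t})$. The estimate
follows from H\"older's inequality and (\ref{main}). In the general case we mollify $\theta_{0}$.
The compositions converge in $L^{1}_{loc}$, again because the measure is preserved. Their
gradients form a Cauchy sequence in $L^{r}_{loc}$ if $q<\infty$, and a bounded sequence in
$L^{p}_{loc}$ if $q=\infty$. Finally, if $\theta_{0}$ is Lipschitz with compact support, then
$\theta(t)\in W^{1,1}(\R^{N})$ and the last assertion follows from the coarea formula.
\hfill$\Box$

\section{Proof of theorem \ref{th3}}
\label{s5}
\subsection{A hyperbolic stagnation point}
Let $\Psi(x)=x_{1}x_{2}/|x|^{2}$ and $a=(\p_{2}\Psi,-\p_{1}\Psi,0,\dots,0)$. This field is
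divergence free, and it belongs to $BMO^{-1}$ because $\Psi$ is bounded. Let $u$ be the global
solution with datum $\delta a$, where $\delta>0$ is small. The field $a$ commutes with the
reflections in the coordinate hyperplanes. By uniqueness, so does $u$. Hence $u(t,0)=0$, and the
axis $\R e_{1}$ is invariant under the flow.

If $H$ denotes the heat kernel at time $1$, we have:
$$\p_{1}(e^{t\D}a^{1})(0)=\p_{1}\p_{2}(e^{t\D}\Psi)(0)=\frac{\kappa}{t},\qquad
\kappa=\frac{1}{4}\int\frac{y_{1}^{2}y_{2}^{2}}{|y|^{2}}H(y)\,dy>0.$$
By propositions \ref{pKT} and \ref{pY}, the difference $z=u-\delta e^{t\D}a$ satisfies
$\sqrt{t}\,\|z\|_{L^{\infty}}\leq C\delta^{2}$ and
$t^{\frac{3}{2}}\|\n^{2}z\|_{L^{\infty}}\leq C\delta$. Interpolation gives
$t\|\n z\|_{L^{\infty}}\leq C\delta^{\frac{3}{2}}$. We also have
$t^{\frac{3}{2}}\|\n^{2}u\|_{L^{\infty}}\leq C\delta$. So there is $l=l(N)>0$ such that, for small
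$\delta$:
\begin{equation}
\p_{1}u^{1}(t,x)\geq\frac{\kappa\delta}{2t}\qquad\mbox{when}\;\;|x|\leq l\sqrt{t}.
\label{strain}
\end{equation}
Let $\xi_{0}>0$, write $\Phi_{s}(\xi_{0}e_{1})=\xi(s)e_{1}$, and put $t_{0}=(2\xi_{0}/l)^{2}$. For
small $\delta$ we have $|\xi(s)-\xi_{0}|\leq C\delta\sqrt{s}\leq\frac{l}{4}\sqrt{s}$. It follows
that $\xi(t_{0})\geq\xi_{0}/2$, and that $|\xi(s)|\leq l\sqrt{s}$ for all $s\geq t_{0}$. By
(\ref{strain}) we then have $\xi'\geq\frac{\kappa\delta}{2s}\xi$ for $s\geq t_{0}$. Hence, for
fixed $t>0$ and small $\xi_{0}$:
$$|\Phi_{t}(\xi_{0}e_{1})-\Phi_{t}(0)|\geq\frac{\xi_{0}}{2}\Big(\frac{l\sqrt{t}}{2\xi_{0}}\Big)^{\kappa\delta}.$$
So $\Phi_{t}$ has no H\"older exponent larger than $1-\kappa\delta$ at the origin. By Morrey's
inequality, it does not belong to $W^{1,p}_{loc}$ if $p>N/(\kappa\delta)$. The first assertion
follows with $\e=\delta\|a\|_{BMO^{-1}}$.

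\subsection{Lacunary shear flows}
For a bounded sequence $\alpha_{k}\geq0$, the field:
$$u(t,x)=\sum_{k\geq1}\alpha_{k}2^{k}e^{-4^{k}t}\cos(2^{k}x_{2})\,e_{1}$$
solves the heat equation and satisfies $\dv(u\otimes u)=0$. So it solves (\ref{NS}) with $\Pi=0$.
For $j=0,1,2$ we have $t^{\frac{1+j}{2}}\|\n^{j}u(t)\|_{L^{\infty}}\leq C\sup_{k}\alpha_{k}$, and
these quantities tend to $0$ with $t$ if $\alpha_{k}\to0$. The flow is
$\Phi_{t}(x)=x+f_{t}(x_{2})e_{1}$, where:
$$f_{t}(y)=\sum_{k\geq1}\alpha_{k}2^{-k}(1-e^{-4^{k}t})\cos(2^{k}y).$$
Up to a trigonometric polynomial, $f_{t}$ has arbitrarily small periods. If it is Lipschitz, or of
bounded variation, on some interval, it is therefore so on the whole circle. Now a lacunary
Fourier series has summable coefficients if it represents a bounded function, and square summable
coefficients if it represents a measure (see \cite[Chapters V and VI]{Zy}). We apply this to
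$f_{t}'$. For $t>0$ we find that $\Phi_{t}$ is Lipschitz on no ball if
$\alpha\notin\ell^{1}$, and that it has bounded variation on no ball if $\alpha\notin\ell^{2}$.

The choice $\alpha_{k}=\delta/\sqrt{k}$ proves the third assertion, since
$u_{0}\in\dot{B}^{-1}_{\infty,q}$ when $\alpha\in\ell^{q}$. For the second one we take
$\alpha_{k}=\delta/k$. Then:
$$\int_{0}^{\infty}\|u(t)\|_{L^{\infty}}^{2}\,dt\leq\sum_{j,k}\alpha_{j}\alpha_{k}2^{-|j-k|}\leq C\delta^{2}.$$
Thus $u_{0}$ belongs to $VMO^{-1}$ and is small in $BMO^{-1}$, and $u$ is its Koch-Tataru
solution. Finally, for $4^{-k-1}\leq t\leq4^{-k}$, the Fourier coefficient of order $2^{k}$ gives
$\int_{0}^{2\pi}|\p_{2}u^{1}|\,dx_{2}\geq\pi e^{-1}\alpha_{k}4^{k}$. As $\sum\alpha_{k}=\infty$,
the function $\n u$ is not locally integrable up to $t=0$.
\hfill$\Box$

\section{Proof of theorem \ref{th4}}
\label{s6}
\subsubsection*{The Ricci-DeTurck flow}
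Given a smooth metric $h$ on $M$, the Ricci-DeTurck system reads:
\begin{equation}
\p_{t}g=-2{\rm Ric}(g)+{\cal L}_{W}g,\qquad W^{k}=g^{ij}\big(\Gamma^{k}_{ij}(g)-\Gamma^{k}_{ij}(h)\big).
\label{RDT}
\end{equation}
We use the following theorem of M. Simon \cite{Si}. If $h$ is close enough to $g_{0}$ in $C^{0}$,
then (\ref{RDT}) has a smooth solution on $(0,T]\times M$ for some $T\in(0,1]$. This solution is
uniformly equivalent to $h$, it tends uniformly to $g_{0}$ as $t\to0$, and for all $k\geq1$:
\begin{equation}
|(\n^{h})^{k}g(t)|\leq C_{k}\,t^{-\frac{k}{2}}.
\label{Simon}
\end{equation}
Such a metric $h$ is obtained by smoothing $g_{0}$. We choose finitely many charts, each defined
on $B(0,4)\subset\R^{N}$, such that the balls $B(0,\frac{1}{2})$ cover $M$. We also fix
$\eta\in C^{\infty}_{c}(B(0,2))$ equal to $1$ on $B(0,1)$. The next statement is proved in the
appendix.
\begin{proposition}
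In each chart, the regular field $u=-\eta W$ satisfies $\|u\|_{Y_{\tau}}\to0$ as $\tau\to0$.
\label{pW}
\end{proposition}

\subsubsection*{Return to the Ricci flow}
We decrease $T$ so that theorem \ref{thlin} applies to $u$ in each chart. By (\ref{loss}), the
trajectories of $u$ which meet $B(0,\frac{3}{4})$ stay in $B(0,1)$. So they are trajectories of
$-W$. Let $\chi_{t}$ be the flow of $-W$ on $M$, normalized by $\chi_{T}={\rm Id}$. On
$B(0,\frac{3}{4})$ we have $\chi_{t}=\Phi_{T,t}$ and $\chi_{t}^{-1}=\Phi_{t,T}$.

By lemma \ref{l1}, the maps $\chi_{t}$ and $\chi_{t}^{-1}$ converge uniformly to a homeomorphism
$\chi$ and to its inverse. By the second part of theorem \ref{thlin}, both belong to $W^{1,p}$ for
all $p<\infty$. Moreover $D\chi_{t}\to D\chi$ and $(D\chi_{t})^{-1}\to(D\chi)^{-1}$, almost
everywhere and in all these $L^{p}$.

The metric $\widetilde{g}(t)=\chi_{t}^{*}g(t)$ is smooth for $t>0$, and by (\ref{RDT}):
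$$\p_{t}\widetilde{g}=\chi_{t}^{*}(\p_{t}g-{\cal L}_{W}g)=-2{\rm Ric}(\widetilde{g}).$$
In the charts we have $\widetilde{g}(t)=D\chi_{t}^{\top}\,(g(t)\circ\chi_{t})\,D\chi_{t}$. The
middle factor converges uniformly to the positive definite matrix $g_{0}\circ\chi$. The
convergence of $\widetilde{g}(t)$ and of its inverse follows by H\"older's inequality.
\hfill$\Box$

\section{Appendix}
\subsection{Smoothing estimates for the Navier-Stokes equations}
We prove proposition \ref{pY}. Let $\e=\|u\|_{X_{\tau}}$, let $R^{2}\leq\tau$, and set:
$$\omega(x)=\big(1+|x-x_{0}|/R\big)^{-N-1},\qquad k_{s}(x)=\sqrt{s}\,(\sqrt{s}+|x|)^{-N-1}.$$
For $s\leq R^{2}$ we have $k_{s}*\omega\leq C\omega$. Indeed, if $2|y|\leq R+|x-x_{0}|$ then
$\omega(x-y)\leq C\omega(x)$, and otherwise $k_{s}(y)\leq CR^{-N}\omega(x)$. By the Cauchy-Schwarz
inequality, convolution with $k_{s}$ is thus uniformly bounded on $L^{2}(\omega\,dx)$. The kernels
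of $\n e^{s\D}$ and of $e^{s\D}{\cal P}\dv$ are bounded by $Cs^{-\frac{1}{2}}k_{s}$ (see
\cite{KT}).

Let $\|\cdot\|$ be the norm of either $L^{\infty}$ or $L^{2}(\omega\,dx)$. Fix $t\leq R^{2}$, and
set for $j=1,2$:
$$y_{j}=\sup_{t/2<s\leq t}(s-t/2)^{\frac{1}{2}}\|\n^{j}u(s)\|.$$
These numbers are finite because $u$ is regular. We differentiate Duhamel's formula started at
time $t/2$, and use $\|u\|_{L^{\infty}}\leq C\e/\sqrt{t}$ on $[t/2,t]$:
$$\|\n u(s)\|\leq\frac{C\|u(t/2)\|}{\sqrt{s-t/2}}
+\frac{C\e}{\sqrt{t}}\int_{t/2}^{s}\frac{\|\n u(s')\|}{\sqrt{s-s'}}\,ds'.$$
This gives $y_{1}\leq C\|u(t/2)\|+C\e y_{1}$. For small $\e$ we obtain:
\begin{equation}
\sqrt{t}\,\|\n u(t)\|\leq Cy_{1}\leq C\|u(t/2)\|.
\label{a1}
\end{equation}
In particular $\|\n u(s)\|_{L^{\infty}}\leq C\e/s$ for all $s\leq\tau$. Therefore, on $[t/2,t]$:
$$\|\n^{2}(u\otimes u)\|\leq C\e\big(t^{-\frac{1}{2}}\|\n^{2}u\|+t^{-1}\|\n u\|\big).$$
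Differentiating Duhamel's formula once more, we get
$y_{2}\leq C\|\n u(t/2)\|+C\e y_{2}+C\e t^{-\frac{1}{2}}y_{1}$. Together with (\ref{a1}) at the
times $t$ and $t/2$, this yields:
\begin{equation}
t\,\|\n^{2}u(t)\|\leq C\big(\|u(t/2)\|+\|u(t/4)\|\big).
\label{a2}
\end{equation}
With the $L^{\infty}$ norm, (\ref{a1}) and (\ref{a2}) bound the first part of $\|u\|_{Y_{\tau}}$.
For the second part we use the weighted norm, take squares and integrate over $(0,R^{2})$.
Covering $\R^{N}$ by balls of radius $R$, we have
$\int_{0}^{R^{2}}\!\int|u|^{2}\omega\leq C\e^{2}R^{N}$. Hence $\|u\|_{Y_{\tau}}\leq C\e$, and we
conclude by proposition \ref{pKT}.
\hfill$\Box$

\subsection{Smoothing estimates for the Ricci-DeTurck flow}
We prove proposition \ref{pW}. Here the constants may depend on $g$, on $h$ and on the chart. In
coordinates, (\ref{RDT}) has the form (see \cite{Si}):
\begin{equation}
\p_{t}g=g^{ab}\p_{a}\p_{b}g+Q(x,g,\p g),
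\label{coord}
\end{equation}
where $Q$ is a polynomial of degree two in $\p g$, with coefficients which are smooth in $(x,g)$.

\subsubsection*{The Carleson bound}
Let $\varpi(R)$ be the largest oscillation of $g$ on the sets $[0,R^{2}]\times B(x_{0},2R)$ with
$|x_{0}|\leq3$. Since $g$ is continuous up to $t=0$, we have $\varpi(R)\to0$ as $R\to0$. Let
$\zeta$ be a cut-off function supported in $B(x_{0},2R)$ and equal to $1$ on $B(x_{0},R)$, with
$|\n\zeta|\leq C/R$. We multiply (\ref{coord}) by $(g-g_{0}(x_{0}))\zeta^{2}$ and integrate by
parts. For $t\leq R^{2}$ and some $c_{0}>0$:
$$\frac{d}{dt}\int|g-g_{0}(x_{0})|^{2}\zeta^{2}+c_{0}\int|\p g|^{2}\zeta^{2}
\leq C\varpi(R)\int(1+|\p g|^{2})\zeta^{2}+\frac{C\varpi(R)}{R}\int|\p g|\zeta.$$
For small $R$, the terms in $\p g$ on the right are absorbed with the help of Young's inequality.
Integrating over $(t_{0},R^{2})$ and letting $t_{0}\to0$, we get:
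\begin{equation}
\int_{0}^{R^{2}}\la|\p g(t)|^{2}\ra_{x_{0},R}\,dt\leq C\big(\varpi(R)^{2}+R^{2}\big).
\label{a3}
\end{equation}

\subsubsection*{Higher derivatives}
Differentiating (\ref{coord}), we see that $v=\p g$ solves a linear system:
$$\p_{t}v-g^{ab}\p_{a}\p_{b}v=E_{1}\,\p v+E_{2}\,v+f,\qquad f=(\p_{x}Q)(x,g,0).$$
By (\ref{Simon}), we have for all $k\geq0$:
$$|\p^{k}g^{ab}|+\sqrt{t}\,|\p^{k}E_{1}|+t\,|\p^{k}E_{2}|+|\p^{k}f|\leq C_{k}\,t^{-\frac{k}{2}}.$$
Let $|x|\leq2$ and let $t$ be small. We rescale $(t/2,t)\times B(x,\sqrt{t})$ to unit size. The
system is then uniformly parabolic with scalar principal part, and all the space derivatives of
its coefficients are bounded. The usual interior energy estimates and Sobolev's embedding give,
for $k=0,1,2$:
$$t^{\frac{k}{2}}|\p^{k}v(t,x)|\leq C\big(1+\mu(t,x)\big),\qquad
\mu(t,x)^{2}=\frac{1}{t}\int_{t/2}^{t}\la|v(s)|^{2}\ra_{x,\sqrt{t}}\,ds.$$
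The field $W$ is affine in $v$, with coefficients which are smooth in $(x,g)$. Using
(\ref{Simon}) again, we deduce that $u=-\eta W$ satisfies:
$$|u|+\sqrt{t}\,|\n u|+t\,|\n^{2}u|\leq C(1+\mu)1_{B(0,2)}.$$
By (\ref{a3}) with $R=\sqrt{t}$, we have $\sqrt{t}\,\mu\leq C(\varpi(\sqrt{t})+\sqrt{t})$. By
Fubini's theorem:
$$\int_{0}^{r^{2}}\la\mu(t)^{2}\ra_{x,r}\,dt\leq C\int_{0}^{r^{2}}\la|v(t)|^{2}\ra_{x,2r}\,dt,$$
and the right-hand side is bounded by (\ref{a3}) with $R=2r$. For small $\tau$ we conclude that
$\|u\|_{Y_{\tau}}\leq C(\varpi(2\sqrt{\tau})+\sqrt{\tau})$.
\hfill$\Box$

\end{document}
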